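# Eigenvalue bounds for Schrödinger operators with symmetric complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laptev–Safronov inequality bounds the eigenvalues of $-\Delta+V$ on $\mathbb R^n$ in terms of the $L^{\gamma+n/2}$ norm of a complex potential $V$. It is known to hold for general potentials exactly when $\gamma\le1/2$, and for radial ones when $\gamma<n/2$. We determine its range of validity for potentials invariant under an arbitrary closed group of orthogonal transformations. If the group is not transitive on the unit sphere and $m$ is the least dimension of its orbits there, the inequality holds if and only if $\gamma\le(m+1)/2$. No symmetry of the eigenfunctions is required. The proof rests on an endpoint uniform resolvent estimate with invariant weights.

## 1. Introduction

For a real potential $V$ on $\mathbb R^n$, $n\ge2$, the Sobolev inequality shows that every negative eigenvalue $z$ of $-\Delta+V$ satisfies
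$$|z|^\gamma\le C\int_{\mathbb R^n}|V|^{\gamma+\frac n2}\,dx\tag{1.1}$$
for each $\gamma>0$. When $V$ is complex, eigenvalues may approach the positive half-line and this argument breaks down. Laptev and Safronov [11] conjectured that (1.1) nevertheless holds for all eigenvalues $z\in\mathbb C\setminus[0,\infty)$ when $0<\gamma\le n/2$. Frank [5] proved this for $\gamma\le1/2$, using the resolvent estimates of Kenig, Ruiz and Sogge [9]. Bögli and Cuenin [2] disproved it for every $\gamma>1/2$. Their potentials live on long thin tubes, along which a wave can travel without spreading.

Symmetry can remove this obstacle. Frank and Simon [7] proved (1.1) for radial potentials and all $\gamma<n/2$ (see [4] for eigenvalue sums and [16] for a recent survey). This leaves the question of what happens between the two extremes: for which $\gamma$ does (1.1) hold if $V$ is invariant under a given closed subgroup $G$ of $O(n)$? As far as we know, it has been open even for $G=O(k)\times O(n-k)$ with $2\le k\le n-2$.

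The known methods do not answer it, for two reasons. First, the proof in [7] separates variables and uses pointwise bounds for Bessel functions, which are not available for a general group. Second, the improved restriction and resolvent estimates for block-radial functions due to Weth and Yeşil [18], Mandel and Oliveira e Silva [13], and Mandel [12] concern invariant *functions*. An eigenfunction for an invariant *potential* may belong to any representation of $G$. Estimates uniform in the representation must also control waves travelling tangentially to the orbits.

The answer depends on a single number,
$$m=\min_{|x|=1}\dim Gx.$$

**Theorem 1.1.** *Let $n\ge2$, $\gamma>0$, and let $G$ be a closed subgroup of $O(n)$. There is a constant $C$ such that (1.1) holds for every $G$-invariant $V\in L^{\gamma+n/2}(\mathbb R^n)$ and every eigenvalue $z\in\mathbb C\setminus[0,\infty)$ of $-\Delta+V$ if and only if one of the following conditions is satisfied:*

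*(A1) $m\le n-2$ and $\gamma\le\frac{m+1}2$;*

*(A2) $m=n-1$ and $\gamma<\frac n2$.*

Sufficiency for $m=0$ and for $m=n-1$ is the content of [5] and [7], respectively. In the remaining cases it follows from the next theorem.

**Theorem 1.2.** *Let $1\le m\le n-2$ and $s=\frac{n+1+m}2$. For all $G$-invariant functions $W_1,W_2$ and all $z\in\mathbb C\setminus[0,\infty)$,*
$$\|W_1(-\Delta-z)^{-1}W_2\|_{L^2\to L^2}\le C|z|^{\frac n{2s}-1}\|W_1\|_{2s}\|W_2\|_{2s}.\tag{1.2}$$

Our starting point comes from Mihula's study [14] of compact Sobolev embeddings of radial functions. He replaces the pointwise radial lemma by a norm estimate outside a large ball. His estimate is assembled from local ones, and it gains because a distant sphere carries many disjoint balls, on all of which a symmetric function has the same distribution. We apply this idea to the weight, with the Stein–Tomas inequality as the local estimate.

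**Proposition 1.3.** *Let $m$ and $s$ be as in Theorem 1.2, and let $1\le\rho\le R$. If $W$ is $G$-invariant and $\widehat w$ is supported in $\{||\xi|-1|\le1/\rho\}$, then*
$$\rho\int_{|x|\ge R}|Ww|^2\,dx\le C\Big(\frac{\rho^{3/2}}R\Big)^{m/s}\|W\|_{2s}^2\|w\|_2^2.$$

At distance $R$ from the origin, this controls the resolvent up to the length scale $R^{2/3}$. On longer scales we exploit the fact that a straight line cannot stay tangent to an orbit, and we estimate the resolvent kernel as an operator between two orbits.

The decomposition into incoming and outgoing waves used for this purpose is in the spirit of Mourre [15]. The tangential region resembles the turning-point region of the Hermite operator studied by Koch and Tataru [10]. For $m=1$ it is critical, and we need an off-diagonal gain of the kind that Jeong, Lee and Ryu [8] found in the Hermite setting. No theorem from these three papers or from [14] is used.

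Section 2 fixes notation and recalls standard facts. Section 3 contains the proof of Proposition 1.3 and two results about kernels on orbits. Section 4 treats a single spherical shell. Theorems 1.1 and 1.2 are proved in Section 5, and Section 6 contains examples.

## 2. Preliminaries

Until the end of Section 5.1 we assume $1\le m\le n-2$, and we put $s=\frac{n+1+m}2$ and $q=\frac{2s}{s-1}$. We write $S$ for the unit sphere, $x^\circ=x/|x|$, $\mathfrak g$ for the Lie algebra of $G$, and $dg$ for the normalized Haar measure. The letter $N$ stands for an arbitrarily large integer, on which implicit constants may depend. Operators are identified with their kernels.

### 2.1. Function spaces

Put $u_G(x)=(\int_G|u(gx)|^2dg)^{1/2}$. The norms $\|u\|_X=\|u_G\|_q$ and $\|F\|_{X'}=\|F_G\|_{q'}$ define mutually associate Banach function spaces. By Hölder's inequality,
$$\|u\|_X=\sup\|Wu\|_2,\qquad [T]:=\|T\|_{X'\to X}=\sup\|W_1TW_2\|_{L^2\to L^2},$$
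where the suprema are taken over nonnegative invariant weights of $L^{2s}$ norm at most one.

We have $\|u\|_X\le\|u\|_q$ and $\|F\|_{q'}\le\|F\|_{X'}$. The quantities $\|u\|_X^q$ and $\|F\|_{X'}^{q'}$ are additive over disjoint shells. Dilations act on $X$ as they do on $L^q$.

### 2.2. Tools from harmonic analysis

Let $Ef(x)=\int_Se^{ix\cdot\omega}f(\omega)\,d\sigma$ and $E_\lambda f(x)=Ef(\lambda x)$. The Stein–Tomas and Agmon–Hörmander inequalities [17, 1] state that
$$\|Ef\|_{\frac{2(n+1)}{n-1}}\lesssim\|f\|_2,\qquad\|Ef\|_{L^2(|x|\le R)}\lesssim R^{1/2}\|f\|_2.\tag{2.1}$$

Let $\mathcal K=(-\Delta-1-i0)^{-1}$. Then $\mathcal K-\mathcal K^*$ is a nonzero multiple of $EE^*$. The convolution kernel $K$ of $\mathcal K$ is $O(|x|^{2-n})$ for $|x|\le1$. For $|x|\ge1$ it equals $e^{i|x|}$ times a radial symbol of order $-\frac{n-1}2$.

If $\phi\in C_c^\infty(0,\infty)$ and $\rho\ge1$, the asymptotics of $E1$ and a radial integration by parts show that the Fourier transform of $K\phi(|\cdot|/\rho)$ is $O(\rho(1+\rho||\xi|-1|)^{-N})$. By Fourier inversion,
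$$K(x-y)\phi\Big(\frac{|x-y|}\rho\Big)=\int_{1/2}^2k_\rho(\lambda)\,E_\lambda E_\lambda^*(x,y)\,d\lambda+O(\rho^{-N}),\qquad|k_\rho(\lambda)|\lesssim\frac{\rho}{(1+\rho|\lambda-1|)^{N}}.\tag{2.2}$$

We also use the following results.

* *Van der Corput's lemma* [17, Chapter VIII]. If $|\Phi''|\ge\lambda$ on an interval $I$, then $|\int_Ie^{i\Phi}b|\lesssim\lambda^{-1/2}(\|b\|_\infty+\|b'\|_1)$.
* *Hörmander's theorem* [17, Chapter IX]. If $b\in C_c^\infty(\mathbb R^m\times\mathbb R^m)$ and $\Phi$ is real and smooth with nondegenerate mixed Hessian on the support of $b$, then the kernel $e^{i\lambda\Phi}b$ has $L^2$ operator norm $O(\lambda^{-m/2})$. The bound is uniform over $C^\infty$-bounded, uniformly nondegenerate families.
* *The Christ–Kiselev lemma* [3]. If $Y,Z$ are Banach spaces, $p<q$, and an operator matrix is bounded from $\ell^p(Y)$ to $\ell^q(Z)$, then so are its triangular truncations.
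* *The Kenig–Ruiz–Sogge inequality* [9]. Estimate (1.2) with $\frac{n+1}2$ in place of $s$ holds for arbitrary weights.

## 3. Functions and kernels on orbits

For each $e\in S$ we choose $A_1,\dots,A_m\in\mathfrak g$ such that $A_1e,\dots,A_me$ are orthonormal. By compactness of $S$, the $A_i$ can be taken uniformly bounded. Put $g_e(u)=\exp\sum u_iA_i$ for $u\in\mathbb R^m$.

**Proposition 3.1.** *For every ball $B$ of radius $\rho$ and every $x\ne0$,*
$$|\{g\in G:gx\in B\}|\lesssim(\rho/|x|)^m.\tag{3.1}$$

*Proof.* We may assume that $\rho/|x|$ is small and that the centre $y$ of $B$ satisfies $|y|\approx|x|$. The map $u\mapsto g_{y^\circ}(u)y^\circ$ is uniformly bi-Lipschitz on a fixed small ball. Hence there are at least $c(|x|/\rho)^m$ pairwise disjoint balls $hB$ with $h\in G$. The sets $\{g:gx\in hB\}$ are disjoint and have equal measure. ∎

*Proof of Proposition 1.3.* Cover $\{|x|\ge R\}$ by boundedly overlapping balls $B$ of radius $\rho$ centred in this set. By invariance and (3.1),
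$$\|W\|_{L^{2s}(B)}^2\lesssim(\rho/R)^{m/s}\|W\|_{2s}^2.$$
Choose Schwartz functions $\varphi_B$ with $|\varphi_B|\ge1$ on $B$, with $\sum|\varphi_B|^2\lesssim1$, and with Fourier support in $\{|\xi|\le1/\rho\}$.

The Fourier support of $\varphi_Bw$ lies within $2/\rho$ of $S$. Therefore (2.1), polar coordinates and the Cauchy–Schwarz inequality give $\|\varphi_Bw\|_{2(n+1)/(n-1)}\lesssim\rho^{-1/2}\|\varphi_Bw\|_2$. (For bounded $\rho$ this is Bernstein's inequality.) Interpolating with $L^2$, we get
$$\|\varphi_Bw\|_q^2\lesssim\rho^{-\frac{n+1}{2s}}\|\varphi_Bw\|_2^2=\rho^{-1+\frac m{2s}}\|\varphi_Bw\|_2^2.$$
Now apply Hölder's inequality on each $B$ and sum. ∎

Dualizing and summing over the dyadic scales between $1$ and $\rho$, we obtain
$$\int_{|\xi|\le2}\frac{|\widehat F(\xi)|^2}{\rho^{-1}+||\xi|-1|}\,d\xi\lesssim\Big(\frac{\rho^{3/2}}R\Big)^{m/s}\|F\|_{X'}^2\quad\text{if }\operatorname{supp}F\subset\{|x|\ge R\}.\tag{3.2}$$

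Let $H$ be a closed subgroup of $G$. For a kernel $T$, we denote by $\|T\|_{x,y}$ the norm on $L^2(H)$ of the operator with kernel $T(hx,h'y)$.

**Proposition 3.2.** *Let $T_j$ be finitely many bounded kernels and let $\kappa_j>0$. Assume that $\|\sum c_j\kappa_j^{-1}T_j\|_{L^2\to L^2}\le D_0$ whenever $|c_j|\le1$, and that $\sum\kappa_j^{s-1}\|T_j\|_{x,y}\le D_1$ for all $x,y$. Then $[\sum T_j]^s\le D_0^{s-1}D_1$.*

*Proof.* Let $W_1,W_2$ be simple normalized invariant weights, and consider $\sum\kappa_j^{s\lambda-1}W_1^{s\lambda}T_jW_2^{s\lambda}$. For $\operatorname{Re}\lambda=0$ its norm is at most $D_0$. For $\operatorname{Re}\lambda=1$, averaging both variables over $H$ bounds its sesquilinear form at $F,F'$ by
$$D_1\iint W_1^s(x)F'_H(x)\,W_2^s(y)F_H(y)\,dx\,dy\le D_1\|F\|_2\|F'\|_2.$$
Apply the three lines theorem at $\lambda=1/s$. ∎

The next proposition allows us to work with $m$-dimensional pieces of orbits, even when the orbits have larger dimension.

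**Proposition 3.3.** *Let $H=G$, $0<\delta\le1$, $x,y\ne0$, and let $U\subset\mathbb R^m$ be a ball about the origin of radius at most one. Assume that the following hold for $x_1\in Gx$ and $y_1\in Gy$, with a sufficiently large constant $C_G$.*

1. *$T(x_1,y_1)=0$ if $|x_1^\circ-y_1^\circ|>\delta$.*
2. *If $e\in S$ and $|x_1^\circ-e|+|y_1^\circ-e|\le C_G\delta$, then the kernel $T(g_e(\delta u)x_1,g_e(\delta u')y_1)$ has operator norm at most $D$ on $L^2(U)$.*

*Then $\|T\|_{x,y}\le C_U\delta^mD$.*

*Proof.* Partition $S$ into sets $P$ of diameter at most $\delta$, with points $e_P\in P$ such that the balls $P^*=B(e_P,2\delta)$ overlap boundedly. For $\varphi,\varphi'\in L^2(G)$ put $\varphi_P=\varphi\mathbf 1_{\{gx^\circ\in P\}}$ and $\varphi_P'=\varphi'\mathbf 1_{\{g'y^\circ\in P^*\}}$. The bilinear form of $T$ equals
$$\sum_P\iint T(gx,g'y)\varphi_P(g)\varphi_P'(g')\,dg\,dg'.$$
In each term, replace $g,g'$ by $g_{e_P}(\delta u)g$ and $g_{e_P}(\delta u')g'$, and average over $u,u'\in U$. Only $g,g'$ with $gx^\circ$ and $g'y^\circ$ within $C\delta$ of $e_P$ contribute. By (3.1), they form sets of measure $O(\delta^m)$. The second assumption and the Cauchy–Schwarz inequality bound the term by $C_U\delta^mD\|\varphi_P\|_2\|\varphi_P'\|_2$. Sum over $P$. ∎

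## 4. Estimates on spherical shells

**Theorem 4.1.** *Fix $C>1$ and let $\Omega=\{R/C\le|x|\le CR\}$. Uniformly in $R\ge1$,*
$$[\mathbf 1_\Omega\mathcal K\mathbf 1_\Omega]\lesssim1\qquad\text{and}\qquad\|\mathbf 1_\Omega E\|_{L^2(S)\to X}\lesssim1.$$
*The same bounds hold with $\Omega$ replaced by a fixed ball.*

The second bound follows from the first. On a fixed ball, the first follows from Young's inequality because $s>n/2$. We therefore assume that $R$ is large and put $\tau_0=R^{2/3}$.

### 4.1. Decomposition of the resolvent

We choose a subgroup $H$, an $H$-invariant set $\Omega'\subset\Omega$, and one or two pairs $(M,\psi)$ consisting of a matrix and a smooth function on $S$.

* If $m\ge2$, let $H=G$ and $\Omega'=\Omega$, with the single pair $(I,1)$.
* If $m=1$, fix $0\ne A\in\mathfrak g$ with $e^{2\pi A}=I$, and fix $c_A>0$. Let $H=\{e^{uA}\}$ and $\Omega'=\Omega\cap\{|Ax|>c_A|x|\}$. The pairs are $(A^TA,\psi_1)$ and $(I,\psi_2)$. Here $\psi_1,\psi_2\ge0$ are smooth functions of $|A\omega|^2$ with sum one, $\psi_1=0$ where $|A\omega|\le\varepsilon$, and $\psi_2=0$ where $|A\omega|\ge2\varepsilon$. The small constant $\varepsilon$ is chosen in Section 4.3.

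In both cases the proof of (3.1) applies to $H$ and $x\in\Omega'$. Until the last step of the proof, all kernels are restricted to $\Omega'\times\Omega'$.

For each pair put $Q(x)=Mx\cdot x$ and $\nu(\omega)=M\omega/Q(\omega)$. The form $Q$ is $H$-invariant. The field $\nu$ is smooth near $\operatorname{supp}\psi$, and $\nu(\omega)\cdot\omega=1$. Geometrically, $x\cdot\nu(\omega)$ is the time since the line through $x$ in direction $\omega$ passed through the minimum of $Q$. For a function $a(t,t')$ define
$$T_a(x,y)=\int_Se^{i(x-y)\cdot\omega}\,a\big(x\cdot\nu(\omega),y\cdot\nu(\omega)\big)\psi(\omega)\,d\sigma.$$
Only $|t|,|t'|\lesssim R$ matter, so we tacitly cut $a$ off smoothly at this scale. We write $\|a\|_{\rm op}$ for the norm of the operator on $L^2(\mathbb R)$ with kernel $a$.

**Proposition 4.2.**

*(i) If $|\partial^\beta a|\lesssim R^{-|\beta|/3}$ for all $\beta$, then $\|T_a\|_{L^2\to L^2}\lesssim\|a\|_{\rm op}+R^{-N}$.*

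*(ii) If $R^{1/3}\le\rho\le\tau_0$ and $|\partial^\beta a|\lesssim\rho^{-|\beta|}(1+|t-t'|/\rho)^{-2}$ for all $\beta$, then $[T_a]\lesssim(\rho^{3/2}/R)^{m/s}$.*

*Proof.* Write $a=\iint\tilde a(\mu,\mu')e^{i\mu t-i\mu't'}d\mu\,d\mu'$. Then
$$\langle T_aF,F'\rangle=\int_S\iint\tilde a(\mu,\mu')\,\widehat F(\omega+\mu'\nu)\,\overline{\widehat{F'}(\omega+\mu\nu)}\,d\mu\,d\mu'\,\psi\,d\sigma.$$
For a small $\mu_0>0$, the map $(\omega,\mu)\mapsto\xi=\omega+\mu\nu(\omega)$ is a diffeomorphism near $\operatorname{supp}\psi\times[-\mu_0,\mu_0]$, with
$$d\xi=(1+O(\mu))\,d\sigma\,d\mu,\qquad|\xi|^2-1=\mu(2+\mu|\nu|^2).\tag{4.1}$$
The integral of $|\tilde a|$ outside $[-\mu_0,\mu_0]^2$ is $O(R^{-N})$. Thus (i) follows from Plancherel's theorem.

In (ii), Schur's test gives $\|(1-\rho^2\partial_t^2)(1-\rho^2\partial_{t'}^2)a\|_{\rm op}\lesssim\rho$. So the kernel $(1+\rho^2\mu^2)\tilde a\,(1+\rho^2\mu'^2)$ has operator norm $O(\rho)$. Since $\rho(1+\rho^2\mu^2)^{-2}\lesssim(\rho^{-1}+|\mu|)^{-1}$, the claim follows from (3.2). ∎

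Fix $\chi\in C_c^\infty(1/2,2)$ with $\sum_{k\in\mathbb Z}\chi(2^{-k}t)=1$ for $t>0$. Put $h_\rho(t)=\sum_{k\ge0}\chi(2^{-k}t/\rho)$, which vanishes for $t\le\rho/2$ and equals one for $t\ge\rho$. We write $h=h_{\tau_0}$, and $T_h$ for the operator with $a=h(t-t')$.

**Proposition 4.3.** *If $[T_h]\lesssim1$ for each pair $(M,\psi)$, then $[\mathbf 1_{\Omega'}\mathcal K\mathbf 1_{\Omega'}]\lesssim1$.*

*Proof.* Let $\phi\in C_c^\infty(\mathbb R)$ equal one near zero. For each pair, let $\mathfrak m_\psi$ be the image under $(\omega,\mu)\mapsto\xi$ of the distribution
$$\frac{\psi(\omega)\phi(\tau_0\mu)}{2(\mu-i0)}\,d\sigma\,d\mu.$$
By (4.1), the difference $(|\xi|^2-1-i0)^{-1}-\sum\mathfrak m_\psi$ is a function. It is $O((\tau_0^{-1}+||\xi|-1|)^{-1})$ for $|\xi|\le2$ and $O(|\xi|^{-2})$ elsewhere. The first part is handled by (3.2) with $\rho=\tau_0$. The second maps $H^{-1}$ to $H^1$, and hence $L^{q'}$ to $L^q$.

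The multiplier $\mathfrak m_\psi$ has kernel $(2\pi)^{-n}T_a$, where $a=b((t-t')/\tau_0)$ and $b(t)=\int\frac{\phi(\mu)e^{i\mu t}}{2(\mu-i0)}d\mu$. The function $b-\pi ih_1$ is Schwartz. By Proposition 4.2(ii), $[T_a-\pi iT_h]\lesssim1$. ∎

A *block of type* $(\tau,\tau',\rho)$ is a nonzero function
$$a(t,t')=\eta(t/\tau)\,\eta'(t'/\tau')\,b((t-t')/\rho),$$
where $\eta,\eta',b$ range over a bounded subset of $C_c^\infty(\{1/4\le|t|\le4\})$, and $\eta,\eta'$ are supported on the same half-line. With $\tau_-=\min\{\tau,\tau'\}$ and $\tau_+=\max\{\tau,\tau'\}$, we also require
$$\tau_0\le\tau_-\le\tau_+\lesssim R,\qquad\rho\ge R^{1/3},\qquad\Lambda:=\rho\tau_-^2/R^2\ge1.$$
Necessarily $\rho\lesssim\tau_+$, and either $\tau_-\approx\tau_+$ or $\rho\approx\tau_+$. Schur's test gives
$$\|a\|_{\rm op}\lesssim\rho(\tau_-/\tau_+)^{1/2}.\tag{4.2}$$

For $x\ne y$ put $\theta=|x-y|$, $v=(x-y)^\circ$, $t=x\cdot\nu(v)$ and $t'=y\cdot\nu(v)$. Then
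$$t-t'=\theta,\qquad Q(x)-Q(y)=\theta\,Q(v)(t+t').\tag{4.3}$$

**Proposition 4.4.** *For a block $a$ we have*
$$T_a(x,y)=\rho^{-\frac{n-1}2}\sum_\pm e^{\pm i\theta}\mathcal B_\pm(p)+\mathcal E(x,y),\qquad p=\Big(\frac t\tau,\frac{t'}{\tau'},\frac\theta\rho,v,\frac xR,\frac yR\Big).$$
*The functions $\mathcal B_\pm$ are bounded in $C^\infty$. They vanish unless $tt'>0$, the numbers $|t|/\tau$, $|t'|/\tau'$, $\theta/\rho$ lie in $[1/8,8]$, and $v$ lies in a prescribed small neighbourhood of $\operatorname{supp}\psi$. Moreover,*
$$\|\mathcal E\|_{x,y}\lesssim\rho^{-\frac{n-1}2}(\rho/R)^m\Lambda^{-N}.\tag{4.4}$$

*Proof.* The kernel vanishes if $\theta\ll\rho$, so let $\theta\gtrsim\rho$. On the part of $S$ where $|\omega\mp v|\ge c$, each integration by parts gains a factor $R/(\tau_-\theta)+1/\rho\lesssim\rho^{-1/2}$. This part is therefore $O(R^{-N})$. If $\theta\gg\rho$, it is the whole integral, because then $|v\cdot\nu(\omega)|\ll1=\omega\cdot\nu(\omega)$ on the support.

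Let $\theta\approx\rho$. We consider a neighbourhood of $v$, the point $-v$ being analogous. Use the coordinates
$$\omega=(1-|\zeta|^2/2)v+(1-|\zeta|^2/4)^{1/2}\zeta,\qquad\zeta\perp v,$$
and put $\zeta=\theta^{-1/2}Z$. The integral becomes
$$e^{i\theta}\theta^{-\frac{n-1}2}\int e^{-i|Z|^2/2}\mathcal A(Z,p)\,dZ.$$
The argument of $\eta$ is $\frac t\tau+\frac R\tau\,\frac xR\cdot(\nu(\omega)-\nu(v))$, and similarly for $\eta'$. Since $R/(\tau_-\theta^{1/2})\lesssim\Lambda^{-1/2}\le1$, we have
$$|\partial_Z^\beta\partial_p^{\beta'}\mathcal A|\lesssim(1+|Z|)^{|\beta'|}.$$
Repeated integration by parts for $|Z|\ge1$ shows that the last integral is bounded in $C^\infty$ as a function of $p$.

If $p$ lies outside a fixed neighbourhood of the set allowed by the supports of $\eta,\eta',b,\psi$, then $\mathcal A=0$ for $|Z|\le c\Lambda^{1/2}$, and the integral is $O(\Lambda^{-N})$. A smooth cutoff in $p$ thus gives the decomposition, with
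$$|\mathcal E|\lesssim\rho^{-\frac{n-1}2}\Lambda^{-N}\mathbf 1_{\{\theta\lesssim\rho\}}+R^{-N}.$$
Since $\Lambda\lesssim R$, Schur's test and (3.1) yield (4.4). ∎

We will use that $T_{\eta\otimes\eta'}=E^\eta(E^{\eta'})^*$ for real $\eta,\eta'$, where $E^\eta f(x)=\int e^{ix\cdot\omega}\eta(x\cdot\nu)f\psi^{1/2}d\sigma$. Consequently,
$$[T_{\eta\otimes\eta'}]^2\le[T_{\eta\otimes\eta}]\,[T_{\eta'\otimes\eta'}].\tag{4.5}$$

### 4.2. The case $m\ge2$

**Proposition 4.5.** *There is $c_0>0$, independent of the $C^\infty$ bounds for $\eta,\eta',b$, such that every block of type $(\tau,\tau,\rho)$ with $\rho\le c_0\tau$ satisfies*
$$[T_a]^s\lesssim(\rho/R)^m\alpha^{-\frac{m+1}2}+(\alpha^3R)^{-m}\Lambda^{-1},\qquad\alpha=\tau/R.$$

*Proof.* Let $P=e^{\pm i\theta}\mathcal B_\pm(p)$. We claim that
$$\|P\|_{x,y}\lesssim(\rho/R)^m\rho^{-m/2}\alpha^{-\frac{m+1}2}.\tag{4.6}$$
We may assume that $P$ does not vanish identically on $Gx\times Gy$. Then $||x|-|y||\approx\rho\alpha$ by (4.3).

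We apply Proposition 3.3 with $\delta=C\rho/R$, and put $\ell=\delta|x|\approx\rho$. In the notation of that proposition,
$$w(u,u'):=\ell^{-1}\big(g_e(\delta u)x_1-g_e(\delta u')y_1\big)=w_0+L(u-u')+O(\delta),$$
where the error is measured in $C^\infty$ and $Lu=\sum u_iA_ie$. The map $L$ is an isometry whose range is orthogonal to $e$. Also $w_0\cdot e=(|x|-|y|)/\ell+O(\delta)$. If $c_0$ is small, the distance from $w_0$ to the range of $L$ is therefore at least $c\alpha$, and $\delta\ll\alpha$.

For a small fixed $U$, either the kernel vanishes or $|w|\approx1$ on $2U\times2U$. By (4.3), $p$ is bounded in $C^\infty$ as a function of $(u,u')$. It thus suffices to estimate an operator $J$ with kernel $e^{\pm i\ell|w|}\mathcal B$, where $\mathcal B$ is bounded in $C_c^\infty(2U\times2U)$.

Consider the kernel of $J^*J$ at $(u',u'')$, where $u'-u''=rd$ and $|d|=1$. Let $\partial$ and $\partial'$ denote differentiation in the direction $d$ in the first and second variable. Since $\partial\partial'w=0$,
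$$\partial\partial'|w|=|w|^{-3}\langle w\wedge\partial w,\,w\wedge\partial'w\rangle=-|w|^{-3}\langle\Theta+O(\delta),\Theta+O(\delta)\rangle,$$
where $\Theta=(w_0+L(u-u'))\wedge Ld$. The bivector $\Theta$ does not change when $u$ or $u'$ moves in the direction $d$. Furthermore,
$$|\Theta|^2\gtrsim\alpha^2+|u^\perp-u_0|^2,$$
where $u^\perp$ is the component of $u$ orthogonal to $d$, and $u_0$ is independent of $u$.

Hence $\Psi(u)=|w(u,u')|-|w(u,u'')|$ satisfies $|\partial\Psi|\approx r|\Theta|^2$ and $|\partial^j\Psi|\lesssim r|\Theta|^2$ for all $j\ge1$. Integrating by parts in the direction $d$, we bound the kernel of $J^*J$ by
$$C\int\big(1+\rho r(\alpha^2+|u^\perp-u_0|^2)\big)^{-2N}du^\perp\lesssim(\rho r)^{-\frac{m-1}2}(1+\rho r\alpha^2)^{-N}.$$
Its integral against $r^{m-1}dr$ is $O(\rho^{-m}\alpha^{-m-1})$. Schur's test and Proposition 3.3 give (4.6).

By (4.2) and Proposition 4.2(i), $\|T_a\|_{L^2\to L^2}\lesssim\rho$. Proposition 3.2, together with (4.4) and (4.6), gives
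$$[T_a]^s\lesssim(\rho/R)^m\alpha^{-\frac{m+1}2}+(\rho^{3/2}/R)^m\Lambda^{-N}.$$
Finally, $\rho^{3/2}/R=\Lambda^{3/2}/(\alpha^3R)$. ∎

*Proof of Theorem 4.1 for $m\ge2$.* Fix $c_1\ll c_0$. Take a smooth partition of unity $\{\eta_j\}$ on the relevant range $|t|\lesssim R$ with the following properties.

* $\eta_0$ is adapted to $I_0=[-2\tau_0/c_1,2\tau_0/c_1]$.
* Every other $\eta_j$ is adapted to an interval $I_j=\pm[\tau_j,(1+c_1)\tau_j]$, where the numbers $\tau_j\ge\tau_0/c_1$ form a geometric progression on each half-line.

Put $\alpha_j=\tau_j/R$ and $\epsilon_j=\alpha_j^{1/(2s)}+(\alpha_j^3R)^{-1/(2s)}$. Then $\sum_j\epsilon_j^{1/2}\lesssim1$, with $\epsilon_0\approx1$.

For $j\ne0$, summing Proposition 4.5 over dyadic $\rho$ with $\max\{\alpha_j^{-2},R^{1/3}\}\le\rho\le c_0\tau_j$ gives $O(\epsilon_j)$. This is where $m\ge2$ is used.

We first show that $[T_{\eta_j\otimes\eta_j}]\lesssim\epsilon_j$. For $j=0$ this is Proposition 4.2(ii). For $j\ne0$, put $\rho_1=\max\{\alpha_j^{-2},R^{1/3}\}\le\tau_0$. Multiply $\eta_j\otimes\eta_j$ by $h_{\rho_1}(t-t')$, by $h_{\rho_1}(t'-t)$, and by one minus their sum. The first two products are sums of blocks as above. The third contributes $O(\epsilon_j)$ by Proposition 4.2(ii).

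Now write $h(t-t')=\sum_{j,j'}h(t-t')\eta_j(t)\eta_{j'}(t')$.

* If $\operatorname{dist}(I_j,I_{j'})>\tau_0$, then $h(t-t')$ is constant on $I_j\times I_{j'}$. By (4.5), the term contributes $O((\epsilon_j\epsilon_{j'})^{1/2})$.
* For each $j$ there remain boundedly many $j'$. If one of the indices is zero, Proposition 4.2(ii) gives $O(1)$. Otherwise the term is a sum of blocks with $\tau_0\le\rho\le c_0\tau_j$, and it contributes $O(\epsilon_j)$.

Thus $[T_h]\lesssim1$, and Proposition 4.3 completes the proof. ∎

### 4.3. The case $m=1$

Here the preceding summation would lose a logarithm. The choice of $Q$ lets us treat all outgoing waves at once.

**Proposition 4.6.** *If $\varepsilon$ is small enough, then every block satisfies*
$$\|e^{\pm i\theta}\mathcal B_\pm(p)\|_{x,y}\lesssim(\rho/\tau\tau')^{1/2}.$$

*Proof.* The kernel is taken along the $H$-orbits of $x$ and $y$. Since $T_a$ is $H$-invariant, so is the decomposition in Proposition 4.4, provided the cutoffs are chosen invariantly. We choose them to depend only on $|\zeta|$, $t/\tau$, $t'/\tau'$, $\theta/\rho$ and $|Av|$. The operator on $L^2(H)$ is then a convolution. Its norm is the supremum of the moduli of the Fourier coefficients of the kernel at $(x,y_u)$, where $y_u=e^{uA}y$.

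Differentiating $\theta^2=|x-y_u|^2$ twice in $u$ and using $v\cdot Av=0$, we obtain
$$\theta\theta''=Ax\cdot Ay_u-(v\cdot Ax)^2,\qquad Ax-Ay_u=\theta Av.$$

For the pair $(A^TA,\psi_1)$, we may assume $|Av|\ge\varepsilon/2$. The vectors $Ax$ and $Ay_u$ differ only in their component along $Av$, which is orthogonal to $v$. Hence
$$\theta\theta''\ge\frac{(Ax\cdot Av)(Ay_u\cdot Av)}{|Av|^2}=|Av|^2\,tt'\gtrsim\tau\tau'.$$

For the pair $(I,\psi_2)$, we may assume $|Av|\le3\varepsilon$. If $\varepsilon$ is small, then
$$\theta\theta''=|Ax|^2-\theta\,Av\cdot Ax-(Av\cdot x)^2\gtrsim R^2\gtrsim\tau\tau'.$$

In both cases $\theta''\gtrsim\tau\tau'/\rho$ wherever the support conditions hold. The coordinates of $p$ are semialgebraic functions of $(\cos u,\sin u)$, with complexity depending only on $A$. So the support conditions define boundedly many intervals, on which these coordinates are bounded and have boundedly many changes of monotonicity. Thus $\mathcal B_\pm(p)$ has variation $O(1)$, and van der Corput's lemma applies to every Fourier coefficient. ∎

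*Proof of Theorem 4.1 for $m=1$.* Put $\eta_\pm(t)=h(\pm t)$ and $\eta_0=1-\eta_+-\eta_-$. We first claim that
$$[T_a]\lesssim1\qquad\text{for }a=h(t-t')\eta_+(t)\eta_+(t')\ \text{ and }\ a=h(t-t')\eta_-(t)\eta_-(t').\tag{4.7}$$
Expanding the three factors dyadically, we write $a$ as a sum of blocks with $\tau,\tau',\rho\in\tau_02^{\mathbb N_0}$. We group these into families with fixed ratios $\tau:\tau':\rho$, and apply Proposition 3.2 to one family with the weights $\kappa=\rho(\tau_-/\tau_+)^{1/2}$.

Within a family, the supports overlap boundedly in $t$ and in $t'$. Hence (4.2) and Proposition 4.2(i) give $D_0\lesssim1$.

To estimate $D_1$, note that $s-1=n/2$. By Proposition 4.6, the main term of a block contributes at most a constant times
$$\kappa^{n/2}\rho^{-\frac{n-1}2}\Big(\frac\rho{\tau\tau'}\Big)^{1/2}=\frac\rho{\tau_+}\Big(\frac{\tau_-}{\tau_+}\Big)^{\frac{n-2}4}.$$
By (4.3), it vanishes on $Hx\times Hy$ unless $|Q(x)-Q(y)|\approx\rho\tau_+$. For fixed $x,y$, this happens for boundedly many members of the family.

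For the error terms, observe that $\rho^{3/2}/R=\Lambda^{1/2}\rho/\tau_-$. Since $\tau_-^3\ge R^2$, we have $\Lambda\ge\rho/\tau_-$, and hence $\tau_+/\tau_-\lesssim\Lambda$. Therefore (4.4) gives
$$\kappa^{n/2}\|\mathcal E\|_{x,y}\lesssim\Big(\frac{\tau_-}{\tau_+}\Big)^{n/4}\frac{\rho^{3/2}}R\Lambda^{-N}\lesssim\frac\rho{\tau_+}\Big(\frac{\tau_-}{\tau_+}\Big)^{n/4}\Lambda^{-1}.$$
This is summable within the family, along which $\Lambda\ge1$ grows geometrically.

The family thus contributes $O\big((\rho/\tau_+)^{1/s}(\tau_-/\tau_+)^{(n-2)/(4s)}\big)$. Since $n\ge3$, we can sum over the ratios, and (4.7) follows.

Next, $1=h(t-t')+h(t'-t)+\eta_0(t-t')$. By (4.7), its adjoint, and Proposition 4.2(ii), we have $[T_{\eta_i\otimes\eta_i}]\lesssim1$ for $i\in\{+,-,0\}$.

Consider any product $h(t-t')\eta_i(t)\eta_{i'}(t')$ not covered by (4.7). It differs from $0$ or from $\eta_i\otimes\eta_{i'}$ by a function supported in $|t|,|t'|\le2\tau_0$. By (4.5) and Proposition 4.2(ii), it also gives a bounded operator. Hence $[T_h]\lesssim1$, and Proposition 4.3 proves the theorem on $\Omega'$.

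It remains to pass from $\Omega'$ to $\Omega$. Generators of closed circle subgroups span $\mathfrak g$, so finitely many cones $\{|Ax|>c_A|x|\}$ cover $S$. This gives the bound for $\mathbf 1_\Omega E$, for every value of the constant $C$ defining $\Omega$.

Divide $\Omega$ into boundedly many narrow conical pieces, so that any two of them either lie in a common cone or are at distance at least $cR$. In the first case the bound for $\mathcal K$ has been proved. In the second it follows from (2.2) with $\rho=R$ and the bound for $E$ on a larger shell. ∎

## 5. Proofs of Theorems 1.1 and 1.2

### 5.1. Summation over shells

For $R=2,4,8,\dots$, let $\mathbf 1_R$ be the indicator of $\{R\le|x|<2R\}$. Let $\mathbf 1_1$ be the indicator of $\{|x|<2\}$.

**Proposition 5.1.** *The operator $E$ is bounded from $L^2(S)$ to $X$.*

*Proof.* It suffices to consider large shells. Let $\phi\in C_c^\infty(\mathbb R)$ equal one near $\pm1$ and be supported in a small neighbourhood of these points. Write $\phi(t)=\int\tilde\phi(\mu)e^{i\mu t}d\mu$, and put
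$$E'f(x)=\int_Se^{ix\cdot\omega}\phi(x^\circ\cdot\omega)f\,d\sigma=\int\tilde\phi(\mu)\,Ef\big((|x|+\mu)x^\circ\big)\,d\mu,\qquad E''=E-E'.$$
On the shell of radius $R$, the range $|\mu|>R/2$ contributes $O(R^{-N})$. Theorem 4.1 and (2.1) therefore give
$$\|\mathbf 1_RE'\|_{L^2\to X}+\|\mathbf 1_RE''\|_{L^2\to X}\lesssim1,\qquad\|\mathbf 1_RE'\|_{L^2\to L^2}\lesssim R^{1/2}.$$

*The operator $E''$.* Let $P_R$ be the projection onto spherical harmonics with degrees in $[cR,CR]$. We claim that $\mathbf 1_RE''(I-P_R)=O(R^{-N})$ for suitable $c$ and $C$.

For high degrees, use Taylor's formula for $e^{i(|x|+\mu)t}$ with $|\mu|\le R$. It approximates the kernel of $\mathbf 1_RE''$ within $O(R^{-N})$ by a polynomial in $\omega$ of degree at most $CR$.

For low degrees, let $Y$ be a polynomial of degree at most $cR$. Along each meridian $\omega=x^\circ\cos\vartheta+\omega'\sin\vartheta$, it is a sum of terms $Y_le^{il\vartheta}$ with $|l|\le cR$ and $|Y_l|\le\|Y\|_\infty\lesssim R^{(n-1)/2}\|Y\|_2$. On the support of $1-\phi(\cos\vartheta)$, the phase $|x|\cos\vartheta+l\vartheta$ has derivative of size $R$ if $c$ is small. Integration by parts proves the claim.

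The spectral windows of the $P_R$ overlap boundedly. Thus $\sum_R\|\mathbf 1_RE''f\|_X^2\lesssim\|f\|_2^2$, which suffices because $q\ge2$.

*The operator $E'$.* Let $T=\mathbf 1_RE'E'^*\mathbf 1_{R'}$, where $R'/R$ is large. Then $\|T\|_{L^2\to L^2}\lesssim(RR')^{1/2}$. By stationary phase, the kernel of $T$ is
$$R'^{-\frac{n-1}2}\sum_\pm e^{\pm i\theta}b_\pm(\theta/R',v,x^\circ,y^\circ),$$
with $b_\pm$ bounded in $C^\infty$. It vanishes unless $|x^\circ-y^\circ|\le\delta$ or $|x^\circ+y^\circ|\le\delta$, where $\delta$ is a constant that we make small by the choice of $\phi$.

Apply Proposition 3.3 to the first of these regions; for the second, replace $y$ by $-y$. The phase is
$$|g_e(\delta u)x_1-g_e(\delta u')y_1|=|y|+|x|\Phi(u,u'),\qquad\Phi=-g_e(\delta u)x_1^\circ\cdot g_e(\delta u')y_1^\circ+O(R/R'),$$
with the error measured in $C^\infty$. The mixed Hessian of $\Phi$ is $-\delta^2(I+O(\delta))+O(R/R')$. Hörmander's theorem gives $\|T\|_{x,y}\lesssim R'^{-(n-1)/2}R^{-m/2}$. By Proposition 3.2,
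$$[T]^s\lesssim(RR')^{\frac{s-1}2}R'^{-\frac{n-1}2}R^{-\frac m2}=(R/R')^{\frac{n-1-m}4}.$$
The exponent is positive since $m\le n-2$. Schur's test now gives
$$\|E'^*F\|_2^2\lesssim\sum_R\|\mathbf 1_RF\|_{X'}^2\le\|F\|_{X'}^2.\qquad∎$$

*Proof of Theorem 1.2.* We first show that $[\mathcal K]<\infty$. By Theorem 4.1 and $q'<q$, the sum of the terms $\mathbf 1_R\mathcal K\mathbf 1_{R'}$ with $1/8<R/R'<8$ is bounded. Since the kernel is symmetric, it remains to treat $R\le R'/8$.

For these terms $|x-y|\approx R'$, so (2.2) applies with $\rho=R'$. We have $\partial_\lambda E_\lambda f=i\sum_jx_jE_\lambda(\omega_jf)$, and hence $\|\mathbf 1_R(E_\lambda-E)\|_{L^2\to X}\lesssim R|\lambda-1|$. Therefore
$$\big[\mathbf 1_R\mathcal K\mathbf 1_{R'}-\mathbf 1_RE\,Z_{R'}\big]\lesssim R/R',\qquad Z_{R'}=\int_{1/2}^2k_{R'}(\lambda)E_\lambda^*\mathbf 1_{R'}\,d\lambda.$$
The errors are summable by Schur's test. Also,
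$$\|Z_{R'}^*f\|_X\lesssim\|\mathbf 1_{\{R'/2\le|x|\le4R'\}}Ef\|_X.$$
Summing the $q$th powers and using Proposition 5.1, we see that $\sum Z_{R'}$ is bounded from $X'$ to $L^2(S)$. Thus the full matrix $(\mathbf 1_REZ_{R'})$ is bounded from $\ell^{q'}(X')$ to $\ell^q(X)$. By the Christ–Kiselev lemma, so is its part with $R\le R'/8$. Hence $[\mathcal K]<\infty$.

We pass to general $z$ by the usual argument [9, 7]. For $F,F'\in C_c^\infty$, the function
$$k\mapsto k^{2-n/s}\langle(-\Delta-k^2)^{-1}F,F'\rangle$$
is holomorphic in the upper half-plane, continuous up to the real line, and of polynomial growth. By scaling and complex conjugation, it is bounded on the real line by $[\mathcal K]\|F\|_{X'}\|F'\|_{X'}$. The Phragmén–Lindelöf principle extends this bound to the half-plane, which is (1.2). ∎

### 5.2. Proof of Theorem 1.1

*Sufficiency.* For $\gamma\le1/2$, (1.1) holds for all potentials [5]. If $m=n-1$, invariant potentials are radial, and (1.1) holds for $1/2<\gamma<n/2$ by [7].

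Let $1\le m\le n-2$ and $1/2<\gamma\le(m+1)/2$, and put $p=\gamma+n/2$. Complex interpolation in the powers of the weights, between (1.2) and the Kenig–Ruiz–Sogge inequality, gives (1.2) with $p$ in place of $s$. If $z$ is an eigenvalue, the Birman–Schwinger principle yields
$$1\le\big\||V|^{1/2}(-\Delta-z)^{-1}|V|^{1/2}\big\|\le C|z|^{\frac n{2p}-1}\|V\|_p.$$
This is (1.1).

*Necessity.* We use the construction of Bögli and Cuenin [2], which respects symmetry. Let $z=1+i\epsilon$ and $\mathcal I=\epsilon((-\Delta-1)^2+\epsilon^2)^{-1}$. Let $W\ge0$ be bounded, invariant and compactly supported. Assume that some invariant $F\ne0$ satisfies
$$\langle\mathcal IWF,WF\rangle\ge\mu\|F\|_2^2,\qquad\mu>0.\tag{5.1}$$
The compact nonnegative operator $W\mathcal IW$ then has a real invariant eigenfunction $\varphi$ with eigenvalue $\mu'\ge\mu$. The function $u=(-\Delta-z)^{-1}W\varphi$ is nonzero and satisfies $W\operatorname{Im}u=\mu'\varphi$. Hence $(-\Delta+V)u=zu$, where
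$$V=-\frac{W^2\operatorname{Im}u}{\mu'u}\,\mathbf 1_{\{u\ne0\}}.$$
This potential is invariant, and $|V|\le W^2/\mu$.

Let $0\le m\le n-1$, and let $\mathcal O\subset S$ be an orbit of dimension $m$. With $\phi\in C_c^\infty(\mathbb R)$ equal to one near zero, put
$$F(x)=e^{i|x|}\chi(\epsilon|x|)\,\phi\big(\operatorname{dist}(x^\circ,\mathcal O)^2/\epsilon\big),\qquad W=\mathbf 1_{\operatorname{supp}F}.$$
For small $\epsilon$, we have $\|F\|_2^2\approx|\operatorname{supp}F|\approx\epsilon^{-(n+1+m)/2}$. A computation in polar coordinates gives $|(-\Delta-1)F|\lesssim\epsilon W$. Jensen's inequality for $t\mapsto\epsilon/(t+\epsilon^2)$ then gives (5.1) with $\mu\approx1/\epsilon$. We obtain invariant potentials $V_\epsilon$ with eigenvalue $1+i\epsilon$ and
$$\int|V_\epsilon|^{\gamma+n/2}\,dx\lesssim\epsilon^{\gamma-\frac{m+1}2}.\tag{5.2}$$
Thus (1.1) fails for $\gamma>(m+1)/2$.

It remains to exclude $\gamma=n/2$, which we do with radial potentials. Take $W^2=|x|^{-1}\mathbf 1_{\{1<|x|<L\}}$ and $F=W\cdot E1$, so that $\|F\|_2^2\approx\log L$. As $\epsilon\to0$, the left side of (5.1) tends to $c\|E^*(WF)\|_2^2=c'\|F\|_2^4$. Hence we may take $\mu\approx\log L$. The resulting potential satisfies $\int|V|^n\lesssim(\log L)^{1-n}$, which tends to zero as $L\to\infty$. ∎

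## 6. Examples

### 6.1. Concrete groups

**Theorem 6.1.** *For each of the following classes of potentials, (1.1) holds precisely in the stated range of $\gamma>0$.*

1. *Block-radial potentials $V(|x_1|,\dots,|x_k|)$, where $x_i\in\mathbb R^{n_i}$ and $k\ge2$: $\gamma\le\frac12\min n_i$.*
2. *Potentials on $\mathbb C^k$, $k\ge2$, satisfying $V(e^{it}x)=V(x)$ for all real $t$: $\gamma\le1$.*
3. *Potentials of $k\ge2$ particles in $\mathbb R^d$, $d\ge2$, invariant under simultaneous rotations: $\gamma\le d/2$.*
4. *Potentials on the traceless real symmetric $k\times k$ matrices, $k\ge3$, depending only on the spectrum: $\gamma\le k/2$.*

*Proof.* The values of $m$ are $\min n_i-1$, $1$, $d-1$ and $k-1$, respectively. In the last two cases, the smallest orbits consist of collinear configurations and of matrices with an eigenvalue of multiplicity $k-1$. In every case $m\le n-2$, so Theorem 1.1 applies. ∎

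A single circle action without fixed directions therefore doubles the admissible range. Finite groups and groups fixing an axis give no improvement.

### 6.2. Potentials with slower decay

Above the threshold, we obtain a symmetric counterpart of Frank's long-range bound [6], which is the case $m=0$.

**Theorem 6.2.** *Let $1\le m\le n-2$ and $\gamma>(m+1)/2$. If $V$ is $G$-invariant, then every eigenvalue $z\in\mathbb C\setminus[0,\infty)$ of $-\Delta+V$ satisfies*
$$\operatorname{dist}(z,[0,\infty))^{\gamma-\frac{m+1}2}\,|z|^{\frac{m+1}2}\le C\int_{\mathbb R^n}|V|^{\gamma+n/2}\,dx.$$
*The power of the distance cannot be lowered, even for $|z|\approx1$.*

*Proof.* Put $p=\gamma+n/2$ and $d=\operatorname{dist}(z,[0,\infty))$. Interpolate between (1.2) and $\|(-\Delta-z)^{-1}\|_{L^2\to L^2}=1/d$. Together with the Birman–Schwinger principle, this gives $1\le C|z|^{n/2-s}d^{s-p}\|V\|_p^p$, which is the stated inequality. Sharpness follows from (5.2). ∎
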